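\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The geography of geproci sets in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set $Z\subset\PP^n_\CC$ is geproci of type $d_1\le\dots\le d_{n-1}$ if its projection from a general point is a complete intersection of these degrees. The types occurring in $\PP^3$ are known. For $n\ge4$ no nondegenerate complex example is known, and the type $(2,2,2)$ has been excluded. We prove that for $n\geq 4$ the type of a nondegenerate geproci set satisfies
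\[
n-1\le d_1<d_{n-1}<d_1+d_{n-2},
\]
and also $d_2<d_3$ if $n=4$. This settles the case of equal degrees in every dimension: a nontrivial geproci set of type $(d,\dots,d)$ exists in $\PP^n$, $n\ge3$, exactly when $n=3$ and $d\ge4$. We also show that for $n\ge4$ no nondegenerate geproci set, of any type, is cut out by line complexes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Context}
All varieties are defined over $\CC$. Let $n\geq 3$, and let $\pi_p$ denote the projection of $\PP^n$ from a point $p$. A finite set $Z\subset\PP^n$ is \emph{geproci of type} $(d_1,\dots,d_{n-1})$, where $d_1\le\dots\le d_{n-1}$, if for general $p$ the set $\pi_p(Z)\subset\PP^{n-1}$ is the transverse intersection of hypersurfaces of these degrees.

There are two easy sources of examples. One is the complete intersections inside a hyperplane. The other is the \emph{grids} in $\PP^3$, that is, the $ab$ points in which $a$ skew lines meet $b$ skew lines. A geproci set is \emph{nontrivial} if it spans $\PP^n$ and is not a grid.

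\subsection{History}
The subject began in 2011 with a question of Polizzi about the type $(d,d)$, which Panov answered by exhibiting grids. The first nontrivial examples appear in the appendix to \cite{CM}. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond then solved the geography problem in $\PP^3$. The main theorem of \cite{Conf} says that a nontrivial geproci set of type $(a,b)$ exists if and only if $(a,b)=(3,4)$ or $a\ge4$.

Much less is known for $n\ge4$. It is shown in \cite{Conf} that the type $(2,2,2)$ does not occur for nondegenerate sets in $\PP^4$. A weaker property of point sets in $\PP^4$, which does have examples, is studied in \cite{P4}. In positive characteristic, nondegenerate geproci sets exist in every $\PP^n$ \cite{CharP}. Over $\CC$ their existence for $n\geq 4$ is open; see the survey \cite{Fav}.

\subsection{Questions and Results}
We take up the geography problem of \cite{Conf} in arbitrary dimension.

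\begin{question}\label{q}
For which $n$ and $d_1\le\dots\le d_{n-1}$ is there a nontrivial geproci set of type $(d_1,\dots,d_{n-1})$ in $\PP^n$?
\end{question}

\begin{theorem}[Geography in higher dimension]\label{main}
Let $n\ge4$ and let $Z\subset\PP^n$ be a nondegenerate geproci set of type $(d_1,\dots,d_{n-1})$. Then
\begin{itemize}
\item[(a)] $d_1<d_{n-1}$, and if $n=4$ then $d_2<d_3$;
\item[(b)] $d_1\ge n-1$;
\item[(c)] $d_{n-1}<d_1+d_{n-2}$.
\end{itemize}
\end{theorem}

Part (a) is the principal result. Together with the main theorem of \cite{Conf}, it answers Question \ref{q} completely for equal degrees.

\begin{corollary}
For $n\ge3$, there is a nontrivial geproci set of type $(d,\dots,d)$ in $\PP^n$ if and only if $n=3$ and $d\ge4$.
\end{corollary}

We expect that no type at all occurs for $n\ge4$, but we do not prove this. We do exclude all types under an additional hypothesis. Say that a geproci set $Z$ is \emph{cut out by line complexes} if there are forms $F_j$ of degrees $d_j$ in the Pl\"ucker coordinates such that, for general $p$, the cones $F_j(p\wedge x)$ generate the ideal of $\pi_p(Z)$. Grids and the standard construction of \cite{Conf} have this property. It implies the symmetry between $p$ and $x$ called BMSS duality in \cite{HMNT}.

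\begin{theorem}[Line complexes]\label{complexes}
For $n\ge4$, no nondegenerate geproci set in $\PP^n$ is cut out by line complexes.
\end{theorem}

\subsection{Summary}
Section \ref{s:prel} fixes notation. In Section \ref{s:rel} we regard the Cayley--Bacharach relation of $\pi_p(Z)$ as a function of $p$, and we locate its zeros and poles. In Section \ref{s:flat} we attach a determinant to an Artinian complete intersection. It is a Young flattening in the sense of Landsberg and Ottaviani \cite{LO}, built from the homogeneous Ulrich bundles that Eisenbud, Schreyer and Weyman used for resultants \cite{ESW}.

Section \ref{s:equal} proves Theorem \ref{main}(a). We let $p$ move on a line and bound the number of poles of the determinant from both sides. The two bounds agree, and equality is possible only for $n=3$. Section \ref{s:bounds} proves (b) and (c) by differentiating with respect to $p$, an idea familiar from lifting theorems for hyperplane sections such as \cite{Str}. Section \ref{s:cx} proves Theorem \ref{complexes}, and Section \ref{s:open} records what remains open.

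\section{Preliminaries}\label{s:prel}

\subsection{Cayley--Bacharach relations}
From now on $n\ge4$, $V=\CC^{n+1}$, and $Z\subset\PP(V)$ is a nondegenerate geproci set of type $(d_1,\dots,d_m)$, where $m=n-1$. Since $Z$ spans, $d_1\ge2$. Put
\[
N=d_1\cdots d_m,\qquad r=\sum_j d_j-1,\qquad s=\sum_j(d_j-1)=r-m+1,\qquad k=s-1.
\]
We represent the points of $Z$ by vectors $z_1,\dots,z_N$ with $x_0(z_i)=1$. A \emph{cone} with vertex $p$ is a form on $V/\CC p$. A \emph{relation of degree $e$ at $p$} is a vector $(a_i)\in\CC^N$ such that $\sum a_if(z_i)=0$ for every cone $f$ of degree $e$ with vertex $p$.

\begin{lemma}\label{CB}
Let $p$ be general.
\begin{itemize}
\item[(a)] There is no nonzero relation of degree $s$ at $p$. The relations of degree $k$ at $p$ are the multiples of one vector $(c_i)$, and all $c_i\ne0$.
\item[(b)] The relations of degree $k-1$ at $p$ are the vectors $(c_i\theta(z_i))$, where $\theta$ is a linear form vanishing at $p$.
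\item[(c)] If $(a_i)\neq0$ and $\sum a_ig(z_i)=0$ for all forms $g$ of degree $k$ on $V$, then all $a_i\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hilbert function of the complete intersection $\pi_p(Z)$ satisfies $H(e)+H(k-e)=N$. This gives the dimensions in (a) and (b), and (b) follows. The Cayley--Bacharach Theorem gives $c_i\ne0$; see \cite{EGH} for both facts. The vector in (c) is a relation at every point, so (a) applies to it.
\end{proof}

In the chart $x_0(p)=1$ we write $\xi_i=z_i-p\in\CC^n$. Cones with vertex $p$ are then the forms in $\xi=x-p$.

\subsection{Homogeneous bundles}
Let $Q$ be the tautological quotient bundle on $\PP^{m-1}$. It has rank $m-1$ and determinant $\cO(1)$. Let $\lambda=(\lambda_1,\dots,\lambda_{m-1})$ be a partition, and put $t_i=-\lambda_i-m+i$. We use Bott's Theorem \cite[Chapter 4]{Wey} in the following form.

If $t\in\{t_1,\dots,t_{m-1}\}$, then $S_\lambda Q(t)$ has no cohomology. Otherwise it has exactly one nonzero cohomology group. This group lies in degree $\#\{i: t_i>t\}$ and is an irreducible $GL_m$-module. In particular,
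\begin{equation}\label{chi}
\chi(S_\lambda Q(t))=\frac{\operatorname{rank}S_\lambda Q}{(m-1)!}\prod_{i=1}^{m-1}(t-t_i).
\end{equation}

\section{Moving the center of projection}\label{s:rel}

Write $\partial_v$ for the derivative in the direction $v\in V$.

\begin{proposition}[Normalized relation]\label{normal}
The relation of Lemma \ref{CB}(a) can be given by rational functions $c_i(p)$ on $V$, homogeneous of degree $-r$, such that for every irreducible form $f$ and every $i$:
\begin{itemize}
\item[(a)] $\ord_f c_i=0$ unless $\partial_{z_i}f=0$;
\item[(b)] $\ord_f c_i\ge-k$, and $\ord_f c_i\ge0$ unless $f$ is linear.
\end{itemize}
\end{proposition}

\begin{proof}
We first take the $c_i$ to be forms of a common degree $D$ with no common factor. By continuity $c(p)$ is a relation at every $p\neq 0$.

\smallskip\noindent\textbf{Step 1.} \emph{A differential equation.}
Work in the chart $x_0(p)=1$, and let $g(\xi)$ be a form of degree $k-1$. For $1\le l\le n$ we have $\sum_i c_i(p)\,\xi_{i,l}\,g(\xi_i)=0$. Apply $\partial/\partial p_l$ and sum over $l$. Euler's formula and $n+k-1=r$ give
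\[
\sum_i\bigl(\partial_{z_i}c_i-(D+r)c_i\bigr)g(\xi_i)=0.
\]
By Lemma \ref{CB}(b) the bracket equals $c_i\theta(z_i)$ for some linear form $\theta$ vanishing at $p$. Hence $\eta_p=\theta+(D+r)x_0\in V^*$ satisfies
\begin{equation}\label{eta}
\eta_p(z_i)=\frac{\partial_{z_i}c_i}{c_i}(p)\quad\text{for all }i,\qquad \eta_p(p)=D+r.
\end{equation}
The $z_i$ span $V$. So $\eta$ extends to a $V^*$-valued rational function on $V$ that satisfies \eqref{eta}, is homogeneous of degree $-1$, and has at most simple poles.

\smallskip\noindent\textbf{Step 2.} \emph{The residues of $\eta$.}
Let $f$ be an irreducible form, $\Delta=\{f=0\}$, and $a_i=\ord_fc_i$. The set $Z_0=\{z_i:a_i=0\}$ is nonempty. We claim that $\Delta$ lies in the span $\langle Z_0\rangle$.

If not, a general $p\in\Delta$ is outside $\langle Z_0\rangle$, so every form on $\langle Z_0\rangle$ is the restriction of a cone with vertex $p$. The vector $c(p)$ has support $Z_0$, so it annihilates all forms of degree $k$. Then $Z_0=Z$ by Lemma \ref{CB}(c), and $\langle Z_0\rangle=V$ contains $p$. This contradiction proves the claim.

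By \eqref{eta}, the restriction $\eta^f$ of $f\eta$ to $\Delta$ satisfies $\eta^f(z_i)=a_i\partial_{z_i}f$. If $\eta^f=0$, put $M_f=0$. Otherwise, at a general point of $\Delta$, $\eta^f$ is a nonzero linear form vanishing on $Z_0$. By the claim, $f$ is then linear, $\Delta=\langle Z_0\rangle$, and $\eta^f=M_f\,df$, where $M_f=a_i$ for any $z_i\notin\Delta$. In both cases
\begin{equation}\label{aM}
a_i=M_f\quad\text{whenever }\partial_{z_i}f\ne0.
\end{equation}
Now $\eta-\sum_f M_f\,df/f$ has no poles and has degree $-1$, so it vanishes. Evaluating it on $p$ gives $\sum_f M_f=D+r$.

\smallskip\noindent\textbf{Step 3.} \emph{We have $M_f\le k$.}
We may assume $f$ is linear. For a form $g$ of degree $k$ on $V$, apply the relation to the cone $g(f(p)x-f(x)p)$. By \eqref{aM},
\[
f(p)^k\sum_{z_i\in\Delta}c_i(p)g(z_i)\equiv0\pmod{f(p)^{M_f}}.
\]
If $M_f>k$, then for general $p\in\Delta$ the vector $c(p)$, supported on $Z_0\neq Z$, contradicts Lemma \ref{CB}(c).

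The functions $c_i/\prod_f f^{M_f}$ now have all the required properties.
\end{proof}

From now on the $c_i$ are normalized as in Proposition \ref{normal}.

\section{Flattenings of a complete intersection}\label{s:flat}

In this section and the next we write $a=d_1$ and $b=d_m$, and we assume
\begin{equation}\label{hyp}
d_1=\dots=d_m,\qquad\text{or}\qquad m=3\text{ and }d_2=d_3.
\end{equation}
In both cases $s=(m-2)(a-1)+2(b-1)$ and $r-a+1=(m-1)b$.

Let $S=\CC[w,y_1,\dots,y_{m-1}]$ be the coordinate ring of $\PP^{m-1}$. A vector bundle $\cE$ and a functional $\Phi\in S_s^*$ define the \emph{flattening}
\[
B_\cE(\Phi)\colon H^0(\cE)\times H^0(\cE^*(s))\to\CC,\qquad (v,v')\mapsto\Phi(\langle v,v'\rangle).
\]
If $\Phi$ is evaluation at a point, then $B_\cE(\Phi)$ has rank at most $\operatorname{rank}\cE$. We use the bundle
\[
\cV=S_\lambda Q(b-1),\qquad\lambda=(a-1)(m-2,m-3,\dots,0),
\]
and denote its rank by $\rho$. Since $\lambda$ is self-complementary, $\cV^*(s)\cong\cV$. By Bott's Theorem, $\cV(t)$ has no cohomology for $t=-b-ja$ with $0\le j\le m-2$.

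The group $GL_m$ acts on $U=H^0(\cV)$ and $U'=H^0(\cV^*(s))$, and the pairing $U\times U'\to S_s$ is equivariant. The subgroup scaling $w$ grades $U$ and $U'$ by \emph{weight}. Fix homogeneous bases. Each minor of $B_\cV(\Phi)$ is then a polynomial in the coordinates $\Phi(f)$, with $f$ a monomial. It is homogeneous if $\Phi(f)$ is given weight $\deg_w f$. We define $y_1$-weight in the same way.

Let $\cM(\nu,\omega)$ be the span of the $\nu\times\nu$ minors of weight $\omega$, with $\cM(0,0)=\CC$. These spaces have two properties that we use repeatedly.
\begin{itemize}
\item They are stable under the group $G=GL_{m-1}$ acting on $y_1,\dots,y_{m-1}$.
\item Differentiation with respect to $\Phi(f)$ maps $\cM(\nu,\omega)$ to $\cM(\nu-1,\omega-\deg_wf)$.
\end{itemize}

\begin{proposition}[The distinguished minor]\label{minor}
There are integers $\nu_0,\omega_0$ with $r\nu_0-\omega_0=(m-1)\rho N$, and an element $P_0\in\cM(\nu_0,\omega_0)$, with the following property. Let $F_1,\dots,F_m\in S$ be a regular sequence of degrees $d_1,\dots,d_m$, with $F_1$ containing the monomial $w^a$. Let $\Phi\in S_s^*$ be nonzero and vanish on $(F_1,\dots,F_m)_s$. Then $P_0(\Phi)\ne0$, and $P_0(\Phi\circ\gamma)=P_0(\Phi)$ for every substitution $\gamma\colon w\mapsto w+\alpha(y)$ with $\alpha$ linear.
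\end{proposition}

\begin{proof}
The Koszul complex of the $F_j$ is exact on $\PP^{m-1}$. It gives connecting maps
\[
\partial\colon H^0(\cE)\to H^{m-1}(\cE(-s-m)),
\]
natural in $\cE$. For $\cE=\cO(s)$ the kernel of $\partial$ is the hyperplane $(F_1,\dots,F_m)_s$, so $\partial$ is a nonzero multiple of $\Phi$. By naturality and Serre duality, the left kernel of $B_\cV(\Phi)$ is the kernel of $\partial$ on $U$.

We claim that this kernel is $F_1H^0(\cV(-a))$. If the degrees are equal, all intermediate terms of the Koszul complex tensored with $\cV$ are acyclic, and both spaces are zero. If $m=3$, the intermediate terms are
\[
\cV(-a)\oplus\cV(-b)^{2}\qquad\text{and}\qquad\cV(-a-b)^{2}\oplus\cV(-2b).
\]
The claim follows because $H^0(\cV(-b))=0$ and the second term has no $H^1$. Since $\cV^*(s)\cong\cV$, the right kernel has the same description. By \eqref{chi}, the rank of $B_\cV(\Phi)$ is $\nu_0=\rho N/b$.

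Choose a graded complement $U^\circ$ to $w^aH^0(\cV(-a))$ in $U$, and likewise in $U'$. Let $P_0$ be the determinant of $B_\cV$ on these two subspaces. Modulo $F_1H^0(\cV(-a))$, each element of $U$ is congruent to an element of $U^\circ$ whose top weight is no larger. So $U^\circ$ is a complement to the left kernel, and similarly on the right. Hence $P_0(\Phi)\ne0$.

The substitution $\gamma$ changes a homogeneous vector by terms of lower weight. Modulo the kernels it therefore changes our bases unitriangularly, which gives $P_0(\Phi\circ\gamma)=P_0(\Phi)$.

To find the weight, take the regular sequence $w^a,y_1^b,\dots,y_{m-1}^b$. The only nonzero coordinate of its functional has weight $a-1$, and $P_0$ does not vanish on it. So $\omega_0=(a-1)\nu_0$ and $r\nu_0-\omega_0=(m-1)b\nu_0=(m-1)\rho N$.
\end{proof}

\section{Geproci sets with equal degrees}\label{s:equal}

\begin{proof}[Proof of Theorem \ref{main}(a)]
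We assume \eqref{hyp} and derive a contradiction. Put $\kappa=(m-1)\rho$.

\smallskip\noindent\textbf{Step 1.} \emph{A line of centers.}
Let $\ell$ be a general line, parametrized as $p(\tau)=p_0+\tau p_\infty$ with $p_0,p_\infty$ general. We regard the $c_i$ as functions of $\tau$. Each vanishes to order exactly $r$ at $\tau=\infty$.

Fix a linear form $t$ with $t(p_0)=1$ and $t(p_\infty)=0$. For a linear form $h$ with $h(p_\infty)=1$, put
\[
w=h-h(p(\tau))\,t,\qquad w_i=w(z_i).
\]
Let $E$ be the $m$-dimensional space of linear forms vanishing on $\ell$. Let $\beta=(y_1,\dots,y_{m-1},u)$ be a basis of $E$, which we treat as a variable. The cones with vertex $p(\tau)$ are the forms in $w,y_1,\dots,y_{m-1},u$. Since $\ell$ misses the secant lines of $Z$, the functions $u\mapsto u(z_i)$ are pairwise nonproportional. Define
\begin{equation}\label{Phi}
\Phi(f)=\sum_{i=1}^N\frac{c_i}{u(z_i)}\,f(w_i,y(z_i)),\qquad f\in S_s.
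\end{equation}

The same formula defines a functional on all cones of degree $s$. For general $\tau$ and $\beta$ this functional is nonzero by Lemma \ref{CB}(a). It kills the multiples of $u$ and the ideal of $\pi_{p(\tau)}(Z)$. The generators of this ideal restrict to a regular sequence on $u=0$. The first generator contains $w^a$, because $\ell$ is general. Thus Proposition \ref{minor} applies, and $P_0(\Phi)$ is a nonzero rational function of $\tau$ and $\beta$.

Changing $h$ adds an element of $E$ to $w$, which replaces $\Phi$ by some $\Phi\circ\gamma$. So $P_0(\Phi)$ does not depend on $h$.

\smallskip\noindent\textbf{Step 2.} \emph{Let $P\in\cM(\nu,\omega)$ have $y_1$-weight $\mu$. Let $L(\beta)$ be a nonzero coefficient in a Laurent expansion of $P(\Phi)$ with respect to $\tau$. Then $L$ has poles along at least $(\nu+\mu)/\rho$ of the divisors $u(z_i)=0$.}

Replace $u$ by $u-\zeta y_1$ and let $\zeta\to\infty$. We have
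\[
\frac f{u-\zeta y_1}=-\sum_{j\ge0}\zeta^{-j-1}\frac{fu^j}{y_1^{j+1}}.
\]
If $y_1^e$ divides $f$, the terms with $j<e$ are cones of degree $k$, so they contribute nothing to \eqref{Phi}. Hence $\Phi(f)=O(\zeta^{-e-1})$, and therefore $L=O(\zeta^{-\nu-\mu})$.

On the other hand, each summand of \eqref{Phi} contributes a matrix of rank at most $\rho$ to $B_\cV(\Phi)$. So the denominator of $L$ is $\prod_i u(z_i)^{n_i}$ with $n_i\le\rho$. The decay forces $\sum n_i\ge\nu+\mu$, as required.

\smallskip\noindent\textbf{Step 3.} \emph{A local bound.}
Call $\tau_0\in\CC$ \emph{special} if some $c_i$ has a zero or a pole there. Fix a special $\tau_0$, put $e_i=-\ord_{\tau_0}c_i$, and number the points so that $e_1\ge\dots\ge e_N$.

Since $\ell$ is general, $p(\tau_0)$ lies on exactly one irreducible component $\{f=0\}$ of the zeros and poles of the $c_i$, and $\ell$ crosses it transversally. Take $h$ to be an equation of the tangent hyperplane to $\{f=0\}$ at $p(\tau_0)$. Then $w_i=h(z_i)-(\tau-\tau_0)t(z_i)$, and Proposition \ref{normal} gives
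\begin{equation}\label{local}
e_i<r,\qquad\text{and}\qquad\ord_{\tau_0}w_i\ge1\ \text{ whenever }e_i\ne0.
\end{equation}

Define a nonincreasing step function on $(0,\kappa N]$ by $e(x)=e_i$ for $\kappa(i-1)<x\le\kappa i$. Let $\pi(\nu,\omega)$ be the maximum of $-\ord_{\tau_0}P(\Phi)$ over $P\in\cM(\nu,\omega)$, with $\beta$ generic. Put $\sigma=r\nu-\omega$. We claim that if $\pi(\nu,\omega)>-\infty$, then $0\le\sigma\le\kappa N$ and
\begin{equation}\label{bound}
\pi(\nu,\omega)\le\frac1r\int_0^\sigma e(x)\,dx.
\end{equation}

We use induction on $\nu$. The case $\nu=0$ is clear. Let $\nu>0$; then $\sigma>0$ because $\omega\le s\nu$. The action of $G$ on $P$ amounts to a change of the variable $\beta$. So the elements of $\cM(\nu,\omega)$ that do not attain the maximum form a proper $G$-submodule. Therefore the maximum is attained by a highest weight vector $P$, for which the $y_1$-weight $\mu$ is the largest of the $m-1$ weights. These weights add up to $s\nu-\omega$, so
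\begin{equation}\label{avg}
\nu+\mu\ge\nu+\frac{s\nu-\omega}{m-1}=\frac\sigma{m-1}.
\end{equation}
By Step 2, the leading coefficient $L$ of $P(\Phi)$ at $\tau_0$ has a pole along $u(z_i)=0$ for some index $i\ge\sigma/\kappa$. In particular $\sigma\le\kappa N$ and $e_i\le e(\sigma)$.

Let $\Phi'$ be the sum \eqref{Phi} with its $i$-th term omitted. By Taylor's formula, $P(\Phi')-P(\Phi)$ is a sum of terms
\[
\Bigl(\frac{c_i}{u(z_i)}\Bigr)^{l}\,w_i^{\,j}\,g(y(z_i))\,P'(\Phi),
\]
where $l\ge1$, $0\le j\le ls$, $g$ is a polynomial, and $P'\in\cM(\nu-l,\omega-j)$. No Laurent coefficient of $P(\Phi')$ has a pole along $u(z_i)=0$, but $L$ does. So one of these terms has pole order at least $\pi(\nu,\omega)$ at $\tau_0$.

For this term put $\sigma'=\sigma-(lr-j)<\sigma$. Using \eqref{local} and the inductive hypothesis, we get
\begin{equation}\label{peel}
\begin{aligned}
\pi(\nu,\omega)&\le\pi(\nu-l,\omega-j)+le_i-j\ord_{\tau_0}w_i\\
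&\le\pi(\nu-l,\omega-j)+\frac{e_i}r(\sigma-\sigma')\ \le\ \frac1r\int_0^\sigma e(x)\,dx.
\end{aligned}
\end{equation}
This proves \eqref{bound}.

Call $(\nu,\omega)$ \emph{extremal} if equality holds in \eqref{bound}. If $(\nu,\omega)$ is extremal and $\nu>0$, then equality holds throughout \eqref{peel}. This has three consequences:
\begin{itemize}
\item[(i)] $(\nu-l,\omega-j)$ is extremal;
\item[(ii)] $e(x)=e_i$ on $(\sigma',\sigma]$;
\item[(iii)] $j=0$ if $e_i\ne0$, by \eqref{local}.
\end{itemize}

\smallskip\noindent\textbf{Step 4.} \emph{The pair $(\nu_0,\omega_0)$ is extremal at every special value.}
As $\tau\to\infty$ we have $c_i=O(\tau^{-r})$ and $w_i=O(\tau)$. So $P_0(\Phi)$ vanishes at infinity to order at least $r\nu_0-\omega_0=\kappa N$. It has poles only at special values. Summing over these and using \eqref{bound}, we obtain
\[
\kappa N\le\sum_{\tau_0}\bigl(-\ord_{\tau_0}P_0(\Phi)\bigr)\le\frac\kappa r\sum_{i=1}^N\sum_{\tau_0}\bigl(-\ord_{\tau_0}c_i\bigr)=\kappa N.
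\]
Hence equality holds at each special value.

\smallskip\noindent\textbf{Step 5.} \emph{Passing to the limit.}
Choose $\tau_0$ with $M=e_1>0$, and let $q$ be the number of indices with $e_i=M$. By (i) there is a chain of extremal pairs from $(\nu_0,\omega_0)$ down to $(0,0)$. By (ii) the chain cannot step over a jump of $e(x)$, so it contains a pair $(\nu,\omega)$ with $\sigma=\kappa q$. By (iii) all later steps have $j=0$, so $\omega=0$. Thus
\begin{equation}\label{eq}
r\nu=(m-1)\rho q,\qquad\pi(\nu,0)=M\nu.
\end{equation}

As $\tau\to\tau_0$, the functional $(\tau-\tau_0)^M\Phi$ tends to
\[
\Phi_0(f)=\sum_{i=1}^q\frac{a_i}{u(z_i)}\,f(0,y(z_i)),
\]
where the $a_i$ are the leading coefficients of the $c_i$. The vector $(a_i)$ annihilates the forms of degree $k$ in $y$ and $u$. By \eqref{eq}, the matrix $B_\cV(\Phi_0)$ has rank at least $\nu$ for general $\beta$.

The functional $\Phi_0$ factors through restriction to $T=\{w=0\}\cong\PP^{m-2}$. We have $Q|_T=Q_T\oplus\cO$. So the branching rule gives a $G$-equivariant splitting
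\[
\cV|_T=\cV_1\oplus\cV_2,\qquad\cV_1=S_{(\lambda_2,\dots,\lambda_{m-1})}Q_T(b-1).
\]
Let $\rho_j$ be the rank of $\cV_j$, and let $\nu_j$ be the generic rank of the flattening $B_{\cV_j}(\Phi_0)$ on $T$. Then $\nu\le\nu_1+\nu_2$. The next step therefore contradicts \eqref{eq}.

\smallskip\noindent\textbf{Step 6.} \emph{We have $r\nu_j\le(m-1)\rho_jq$, with strict inequality for $j=1$.}
We may assume $\nu_j>0$. Put $U_j=H^0(T,\cV_j)$ and $U_j'=H^0(T,\cV_j^*(s))$. The $\nu_j\times\nu_j$ minors form a bilinear form of rank one on $\bigwedge^{\nu_j}U_j\times\bigwedge^{\nu_j}U_j'$. Write it as $\alpha\otimes\alpha'$.

The vectors killed by $\alpha$ for all general $\beta$ form a proper $G$-submodule, and the same holds for $\alpha'$. So there are highest weight vectors $v,v'$ with $\alpha(v)\alpha'(v')\not\equiv0$. Let $\mu$ be the $y_1$-weight of this combination of minors. The argument of Step 2, applied to $\Phi_0$ and $\cV_j$, and the estimate \eqref{avg} give
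\[
\rho_jq\ge\nu_j+\mu\ge\frac{r\nu_j}{m-1}.
\]
The second inequality is strict if $v'$ is not $SL_{m-1}$-invariant.

Now $\cV_1^*(s)\cong\cV_1(a-1)$. Since $a\ge2$ and $\dim T\ge1$, Bott's Theorem and \eqref{chi} show that $U_1'$ is irreducible and that $\dim U_1'>\dim U_1\ge\nu_1$. So the right kernel of $B_{\cV_1}(\Phi_0)$ is a nonzero proper subspace of $U_1'$, and it is not $SL_{m-1}$-stable. Hence $\alpha'$ is not $SL_{m-1}$-invariant. It is therefore nonzero on some irreducible summand on which $SL_{m-1}$ acts nontrivially. Taking $v'$ in that summand gives the strict inequality and completes the proof.
\end{proof}

\begin{remark}
The assumption $n\ge4$ is needed only in Step 6, through $\dim T\ge1$. For $n=3$ the space $T$ is a point and \eqref{eq} reads $q=2d-1$. This is the number of points of a $(d,d)$-grid in a plane spanned by two grid lines.
\end{remark}

\section{Bounds on the smallest and the largest degree}\label{s:bounds}

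The type is now arbitrary. In the chart $x_0(p)=1$, choose generators $F_j(p;\xi)$ of the ideal of $\Gamma=\pi_p(Z)\subset\PP^m$ with coefficients rational in $p$. Differentiating $F_j(p;z_i-p)=0$ gives
\begin{equation}\label{first}
\frac{\partial F_j}{\partial p_l}(p;\xi_i)=\frac{\partial F_j}{\partial\xi_l}(p;\xi_i)\qquad\text{for all }i,j,l.
\end{equation}
The form on the left has degree $d_j$ in $\xi$, and the form on the right has degree $d_j-1$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix a general $p$. For forms $g$ of degree $k-1$, put $\psi(g)=\sum c_ig(\xi_i)$. If $\psi=0$, then Lemma \ref{CB}(b) gives a linear form equal to $1$ at every $\xi_i$, and $Z$ is degenerate. So $\psi\ne0$.

Let $I_j$ be the ideal generated by the partial derivatives of $F_1,\dots,F_j$ with respect to $\xi$. By \eqref{first}, an element of $I_m$ of degree $k-1$ agrees at the $\xi_i$ with a form of degree $k$. So $\psi$ kills it, and $\CC[\xi]/I_m$ is nonzero in degree $k-1$.

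By Euler's formula, the zero locus of $I_j$ in $\PP^m$ lies in $\{F_1=\dots=F_j=0\}$. It misses $\Gamma$, so it misses $\{F_{j+1}=\dots=F_m=0\}$. Hence $I_j$ has height at least $j+1$. It follows that $I_m$ contains a regular sequence of $m+1$ forms, of degrees $d_1-1,d_1-1,d_2-1,\dots,d_m-1$. The quotient by this sequence vanishes above degree
\[
(d_1-2)+\sum_j(d_j-2)=k-1+d_1-m.
\]
Therefore $d_1\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose $d_m\ge d_1+d_{m-1}$. For general $p$, let $C_p\subset\PP^m$ be the curve $F_1=\dots=F_{m-1}=0$, and let $\hat C_p\subset\CC^n$ be its affine cone. Every component of $C_p$ meets $\Gamma$, and $C_p$ is smooth there. So $C_p$ is reduced.

\smallskip\noindent\textbf{Step 1.} \emph{The curve $C_p$ is the projection of a fixed curve.}
For $j<m$ the forms
\[
\frac{\partial F_1}{\partial\xi_l}\frac{\partial F_j}{\partial p_{l'}}-\frac{\partial F_1}{\partial p_l}\frac{\partial F_j}{\partial\xi_{l'}}
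\]
vanish on $\Gamma$ by \eqref{first}. Their degree is less than $d_m$, so they vanish on $C_p$. Hence there is a rational function $t$ on $\hat C_p$, homogeneous of degree $1$, such that
\begin{equation}\label{t}
\frac{\partial F_j}{\partial p_l}=t\,\frac{\partial F_j}{\partial\xi_l}\quad\text{on }\hat C_p
\end{equation}
for all $l$ and all $j<m$. It is regular at each $\xi_i$, with $t(\xi_i)=1$.

Consider the pairs $(p,x)$ with $p$ general, $x-p\in\hat C_p$ and $t(x-p)=1$. Each component of this variety has dimension $n+1$. Differentiating $F_j(p;x-p)=0$ along it and using \eqref{t}, we get $\sum_l(\partial F_j/\partial\xi_l)\,dx_l=0$ for $j<m$.

Let $X$ be the image of a component under $(p,x)\mapsto x$. At a general pair $(p,x)$, the tangent space of $X$ thus lies in the tangent plane to $p+\hat C_p$ at $x$. This plane contains $p$. If $\dim X=2$, the fiber over $x$ would lie in the tangent plane to $X$. That is impossible, since the fiber has dimension $n-1\ge3$. So $X$ is a curve.

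Let $D\subset\PP^n$ be the closure of the union of these curves. It is independent of $p$ and contains $Z$. For general $p$, the projection $D\to C_p$ is birational on each component. It is also injective, because the secant lines of $D$ sweep out at most a threefold. As $C_p$ is connected, so is $D$. The projection is an isomorphism near $Z$, since $t$ is regular at the $\xi_i$.

\smallskip\noindent\textbf{Step 2.} \emph{The function $t$ is linear.}
For general $p$, the cone $F_m$ restricts to a section of $\cO_D(d_m)$ with zero scheme $Z$. The ratio of two such sections is a regular function on the reduced connected curve $D$, so it is constant. After multiplying $F_m$ by a rational function of $p$, its restriction to $D$ is therefore independent of $p$.

Differentiating, we see that \eqref{t} holds for $j=m$ as well. Euler's formula then gives
\[
d_m\,t\,F_m=\sum_l\xi_l\frac{\partial F_m}{\partial p_l}\quad\text{on }\hat C_p.
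\]
So $t$ is regular on $C_p\setminus\Gamma$, and hence it is a global section of $\cO_{C_p}(1)$. Since $C_p$ is a complete intersection, $t$ is a linear form. Now $t(\xi_i)=1$ for all $i$ says that $Z$ is degenerate, a contradiction.
\end{proof}

\section{Geproci sets cut out by line complexes}\label{s:cx}

\begin{proof}[Proof of Theorem \ref{complexes}]
Suppose the cones $F_j(p\wedge x)$ generate the ideal of $\pi_p(Z)$ for general $p$.

\smallskip\noindent\textbf{Step 1.} \emph{Jacobians.}
Let $\Omega$ be a volume form on $V$. At $x=z_i$ we can write
\[
d_xF_1\wedge\dots\wedge d_xF_m=J_i(p)\,\Omega(p,z_i,\,\cdot\,),
\]
where $J_i$ is a nonzero form of degree $r$. Each $F_j$ vanishes on the linear space $V\wedge z_i$, so $\partial_{z_i}J_i=0$.

By the Euler--Jacobi formula \cite[Chapter 5]{GH}, the vector $(1/J_i)$ is a relation of degree $k$. So $c_iJ_i$ is independent of $i$. For each irreducible form $f$ there is an $i$ with $\partial_{z_i}f\ne0$, and for this $i$ both $c_i$ and $J_i$ have order zero along $f$. Hence $c_iJ_i$ is constant, and we may take $c_i=1/J_i$. By Proposition \ref{normal}, the $J_i$ are products of linear forms.

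\smallskip\noindent\textbf{Step 2.} \emph{Restriction to a hyperplane.}
Let $H=\{h=0\}$ be given by one of these linear forms. Put $Y=Z\cap H$ and $M=\max_i\ord_hJ_i$, and say the maximum is attained at $z_1\in Y$. Let $p=p_0+\tau v$, with $p_0\in H$ general and $h(v)=1$. Choose coordinates $t,y_1,\dots,y_m$ on $H$ with $p_0=(1,0,\dots,0)$ and $z_1=(0,1,0,\dots,0)$.

Let $a_i$ be the coefficient of $\tau^{-M}$ in $c_i$. Then $a_1\ne0$, and $a_i=0$ off $Y$. Projection from $p$ onto $H$ fixes $Y$. It sends each other point of $Z$ to a point with $t=O(\tau^{-1})$ and $y=O(1)$. Hence
\begin{equation}\label{limit}
\sum_{z_i\in Y}a_if(z_i)=0\quad\text{for all forms $f$ on $H$ with }\deg f=k,\ \deg_tf<M.
\end{equation}

There is a form of degree $d_1$ vanishing on $Y$ but not at $p_0$. If $M\ge d_1$, division by this form would extend \eqref{limit} to all forms of degree $k$, contrary to Lemma \ref{CB}(c). So $M<d_1$.

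For $x\in H$, write $F_j(p\wedge x)=\sum_\nu\tau^\nu F_{j,\nu}(x)$. Each $F_{j,\nu}$ vanishes on $Y$ and has $t$-degree at most $\nu$. Restricted to $H$, the form $J_1(p)\,\Omega(p,z_1,\cdot)$ has order $M+1$ in $\tau$. So there are integers $\nu_j\geq 0$ with $\sum\nu_j=M+1$ such that the forms $G_j=F_{j,\nu_j}$ have independent differentials at $z_1$.

Suppose some $\nu_j=M+1$. Then the other $m-1$ forms do not involve $t$, and we can write them as combinations of $y_2,\dots,y_m$ with coefficients in $\CC[y]$. The determinant of the coefficients has degree at most $k$. It vanishes on $Y\setminus\{z_1\}$ but not at $z_1$. Multiplied by a power of $y_1$, it contradicts \eqref{limit}. So all $\nu_j\le M$. Since $m\ge3$, some $\nu_{j_0}\le M-1$.

\smallskip\noindent\textbf{Step 3.} \emph{Leading coefficients.}
For $g\in\CC[y]_{k-M}$, put $\psi(g)=\sum_{z_i\in Y}a_i\,(t^Mg)(z_i)$. By \eqref{limit}, if a form vanishes on $Y$ and has $t$-degree at most $\nu\le M$, then $\psi$ kills the multiples of its coefficient of $t^\nu$.

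Let $g_j$ be the coefficient of $t^{\nu_j}$ in $G_j$. Differentiate $G_{j_0}$ with respect to $p_0$ in the direction of $y_l$. The result vanishes on $Y$ and has $t$-degree at most $\nu_{j_0}+1\le M$. Its coefficient of $t^{\nu_{j_0}+1}$ is $-\partial g_{j_0}/\partial y_l$. Therefore $\psi$ kills the ideal
\[
K=(g_1,\dots,g_m,\ \partial g_{j_0}/\partial y_1,\dots,\partial g_{j_0}/\partial y_m).
\]

Since $\nu_j<d_j$, each $G_j$ vanishes at $p_0$ as well as at $z_1$. So we can write
\[
G_j=A_{j1}\,ty_1+\sum_{l\ge2}A_{jl}\,y_l,\qquad\deg_tA_{j1}\le\nu_j-1,\quad\deg_tA_{jl}\le\nu_j.
\]
The form $\det A$ has degree $k$ and $t$-degree at most $M$. It vanishes on $Y\setminus\{z_1\}$ but not at $z_1$. Its coefficient of $t^M$ is $\det\bar A$, for a matrix $\bar A$ with $g_j=\sum_l\bar A_{jl}y_l$. By \eqref{limit},
\[
\psi(\det\bar A)=a_1\det A(z_1)\ne0.
\]

By Euler's formula, row $j_0$ of $\bar A$ differs from a scalar multiple of the gradient of $g_{j_0}$ by a combination of Koszul syzygies of $y_1,\dots,y_m$. If that row is replaced by a Koszul syzygy, the determinant lies in $(g_1,\dots,g_m)$ by Cramer's rule. Hence $\det\bar A\in K$, and so $\psi(\det\bar A)=0$. This is a contradiction.
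\end{proof}

\section{Open problems}\label{s:open}

In $\PP^4$, Theorem \ref{main} leaves exactly the types $(a,b,c)$ with $3\le a\le b<c<a+b$. In particular, a nondegenerate geproci set in $\PP^4$ would have at least $36$ points.

\begin{problem}
Can the types not covered by Theorem \ref{main} be excluded as well? The first one is $(3,3,4)$.
\end{problem}

By Theorem \ref{complexes}, a positive answer to the next problem would exclude all of them.

\begin{problem}
Is every nondegenerate complex geproci set cut out by line complexes?
\end{problem}

\end{document}
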